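\documentclass[runningheads]{llncs}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\setlist[enumerate]{leftmargin=*,align=left}

\begin{document}

\title{On the Queue Number of Planar Graphs:\\ 21 Queues without Tripods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{21 Queues without Tripods}
\institute{}
\maketitle

\begin{abstract}
In a $k$-queue layout, the vertices of a graph are placed on a line and its edges are split into $k$ classes, none of which contains two nested edges. The least such $k$ is the \emph{queue number} of the graph. Dujmovi\'c et al.\ bounded the queue number of planar graphs by $49$. Bekos, Gronemann and Raftopoulou stated the bound $42$; Pupyrev recently found a gap in their argument and proved the bound $33$. All three works rest on (i)~a decomposition into tripods, (ii)~$5$-queue layouts of planar $3$-trees, and (iii)~special drawings of outerplanar graphs. We give a short, self-contained proof that needs none of these tools. It repeats one splitting operation on the sequence in which the edges are met around a BFS-tree. It yields $21$ queues for planar graphs and $14$ for bipartite planar graphs.
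\end{abstract}

\section{Introduction}
\label{sec:introduction}

A linear layout arranges the vertices of a graph along a line and distributes the edges among few classes of a simple kind. In a \emph{queue layout}, a notion due to Heath and Rosenberg~\cite{HR92}, no class may contain two nested edges, so that each class can be processed first-in first-out during a sweep of the line. The smallest possible number of classes is the \emph{queue number}.

Heath, Leighton and Rosenberg~\cite{HLR92} conjectured in 1992 that a constant number of queues suffices for all planar graphs. Constant bounds were first obtained under additional assumptions, such as bounded treewidth~\cite{DMW05,Wie17} or bounded degree~\cite{BFG19}. The full conjecture was proved by Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJM20}, whose product structure theorem leads to $49$ queues. In the other direction, some planar graphs need four queues~\cite{ABG20}.

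Later work lowered the constant by adding further steps to this approach. Bekos, Gronemann and Raftopoulou~\cite{BGR} refined each of its ingredients and stated the bound $42$. A preprint of F\"orster~\cite{For24} announced $38$ by way of a different product structure theorem. Pupyrev~\cite{PupGap} observed that a choice required in~\cite{BGR} need not exist, so that the argument given there supports only $48$. He then developed a new refinement that gives $33$ queues, and $22$ in the bipartite case~\cite{Pup33}. These are the best bounds we know of.

\paragraph{Our contribution.}
We give a direct proof that $42$ queues suffice for every planar graph, and in fact that $21$ do (Theorem~\ref{thm:main} in Section~\ref{sec:main}). The proof invokes no earlier result on linear layouts or product structure. It needs no triangulation, no Sperner's lemma and no treewidth. Planarity is used once, in Section~\ref{sec:preliminaries}, to write the graph as a sequence with non-crossing chords. Section~\ref{sec:sketch} recalls the earlier techniques and names the ideas that we take from them. Section~\ref{sec:rows} splits the sequence recursively and orders the pieces, and Section~\ref{sec:main} reads off the queues.

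\section{Preliminaries}
\label{sec:preliminaries}

Graphs are finite and simple. Given a total order $\prec$ of the vertices, two edges are \emph{nested} if their endpoints can be named $u,v$ and $u',v'$ so that $u\prec u'\prec v'\prec v$. A \emph{queue} is a set of edges no two of which are nested. The \emph{queue number} of a graph is the least $k$ such that, for some vertex order, its edges can be partitioned into $k$ queues.

Layouts of different components can be concatenated. We therefore fix a connected planar graph $G$ with at least two vertices, and a BFS-tree $T$ of $G$ with root $r$. The \emph{layer} $\ell(v)$ of a vertex $v$ is its distance from $r$; the layers of adjacent vertices differ by at most one. Every vertex counts as an ancestor and as a descendant of itself.

With each edge $(u,v)$ of $G$, including those of $T$, we associate two \emph{ports}, one \emph{owned} by $u$ and one by $v$. Together they form the \emph{chord} of the edge. A set of ports is \emph{closed} if it contains both or neither of the ports of each chord. Let $I(v)$ be the non-empty set of ports owned by the descendants of $v$ in $T$. The following is immediate.
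\begin{enumerate}[label=(P.\arabic*)]
\item\label{p:laminar} A port owned by $u$ lies in $I(v)$ if and only if $v$ is an ancestor of $u$, and then $I(u)\subseteq I(v)$. Hence, two sets $I(v)$ and $I(w)$ are either disjoint or one contains the other. They are disjoint if $v\neq w$ and $\ell(v)=\ell(w)$.
\end{enumerate}
We work with sequences $S$ of distinct ports, and use set notation for them as well. All our sequences satisfy two invariants.
\begin{enumerate}[label=(R.\arabic*)]
\item\label{r:closed} If both ports of a chord are in $S$, then the ports strictly between them in $S$ form a closed set.
\item\label{r:interval} If $I(v)\subseteq S$, then the ports of $I(v)$ are consecutive in $S$.
\end{enumerate}

\begin{lemma}\label{lem:tour}
The ports of $G$ can be arranged in a sequence $S_0$ that satisfies \ref{r:closed} and~\ref{r:interval}.
\end{lemma}
\begin{proof}
Draw $G$ on the sphere without crossings, and draw a second copy of each edge of $T$ closely alongside the original. The copies form a tree, so a thin neighborhood $D$ of them is a disc. Each edge $(u,v)$ of $G$ leaves $D$ next to $u$ and stays outside $D$ until it re-enters next to $v$. Identify its ports with these two points, and let $S_0$ list all ports along the boundary of $D$, starting next to $r$.

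Outside $D$, the edges are disjoint arcs in the complementary disc. Thus the ports of two chords never alternate, which gives~\ref{r:closed}. For $v\neq r$, the boundary of $D$ runs twice along the copy of the edge from $v$ to its parent, and the ports met in between are exactly those of $I(v)$. Since $I(r)$ consists of all ports, \ref{r:interval} follows.\qed
\end{proof}

\section{Sketch of the earlier techniques}
\label{sec:sketch}

This section serves only for comparison and attribution; no proof below depends on it.

\subsection{Planar Graphs of Bounded Degree}

Bekos et al.~\cite{BFG19} reduce a planar graph to a BFS-tree with a non-crossing matching on its leaves. They position each vertex within its layer according to the least nested matching edge that touches its subtree. The number of queues needed for the tree edges then grows with the maximum degree. Lemma~\ref{lem:tour} is a version of their representation, and our \emph{handles} adapt their rule for positioning a vertex.

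\subsection{General Planar Graphs}

Building on work of Pilipczuk and Siebertz~\cite{PS21}, Dujmovi\'c et al.~\cite{DJM20} color the vertices in a region of a triangulation with three colors, according to where their paths to $r$ meet the boundary. Sperner's lemma provides a \emph{tripod}, made of up to three paths of $T$, along which the region is divided. Contracting the tripods gives a subgraph of a planar $3$-tree. This graph has a $5$-queue layout~\cite{ABG20}, which is built from drawings of outerplanar graphs~\cite{DPW04}. The layout is then repeated on every layer, at the price of a factor of three~\cite{Woo05,DJM20}. The refinements in~\cite{BGR,Pup33} exploit that a region touches only two paths of each tripod. To profit from this, they carry the embedding through all these steps, using an augmentation of the contracted graph in~\cite{BGR} and an extension of the $5$-queue algorithm to multigraphs in~\cite{Pup33}.

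We keep the idea of classifying by ancestors in $T$, but divide into two parts instead of three, and we lay out all edges between the two parts at once. Lemma~\ref{lem:base} is our counterpart of the two-path property. The order in Lemma~\ref{lem:order} is modeled on the orders obtained from tree-partitions in~\cite{DMW05,Wie17}. Lemma~\ref{lem:monotone} is the factor-three argument of~\cite{Woo05,DJM20}.

\section{A replacement for the tripod decomposition}
\label{sec:rows}

\subsection{Splitting a Sequence}

Let $S$ satisfy \ref{r:closed} and~\ref{r:interval}. A \emph{chord of $S$} is a chord with both ports in $S$; it \emph{covers} the ports strictly between them. A port of $S$ is \emph{exposed} if no chord of $S$ covers it. An \emph{arch} is a chord of $S$ both of whose ports are exposed. By~\ref{r:closed}, a chord that covers one port of another chord covers both. So the arches are the outermost chords of $S$, and we have:
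\begin{enumerate}[label=(P.\arabic*),start=2]
\item\label{p:arch} Each port of $S$ is exposed or is covered by exactly one arch. Each chord of $S$ is an arch or has both ports covered by the same arch.
\item\label{p:exposed} If a chord has exactly one port in $S$, then this port is exposed.
\end{enumerate}

Consider an arch $c$. Denote its first and second port in $S$ by $c^-$ and $c^+$, and the sequence of ports that it covers by $J$. Call $v$ a \emph{rim vertex} of $c$ if $I(v)\subseteq S$ and $I(v)$ contains $c^-$ or $c^+$. We divide $J$ into three possibly empty blocks:
\begin{itemize}
\item $B$ consists of the ports of $J$ that lie in $I(v)$ for some rim vertex $v$ with $c^-\notin I(v)$;
\item $A$ consists of the other ports of $J$ that lie in $I(v)$ for some rim vertex $v$;
\item $M$ consists of the remaining ports of $J$.
\end{itemize}
For a rim vertex $v$, Invariant~\ref{r:interval} shows that $I(v)\cap J$ is a prefix of $J$ if $c^-\in I(v)$, and a suffix otherwise. Hence $J$ is the concatenation $AMB$. Moreover:
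\begin{enumerate}[label=(P.\arabic*),start=4]
\item\label{p:block} If $I(w)\subseteq J$, then $I(w)$ is contained in one of $A$, $M$ and $B$.
\end{enumerate}
Indeed, for a rim vertex $v$ we have $I(v)\not\subseteq I(w)$, so by~\ref{p:laminar} the set $I(v)$ contains all of $I(w)$ or none of it.

The \emph{inner} and the \emph{outer} sequence of $c$ are
\[
\inn(c)=M \qquad\text{and}\qquad \out(c)=\rev{A}\,\rev{B},
\]
where the arrow denotes reversal; see Fig.~\ref{fig:split}. A \emph{rung} of $c$ is a chord with one port in $\inn(c)$ and the other in $\out(c)$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.66cm,y=0.66cm,font=\small,
  port/.style={circle,fill,inner sep=1.2pt}]
\foreach \k/\txt in {0/c^-,1/a_1,2/a_2,3/a_3,4/m_1,5/m_2,6/m_3,7/m_4,8/m_5,9/b_1,10/b_2,11/c^+}
  {\node[port,label=below:{$\txt$}] (p\k) at (\k,0) {};}
\draw[very thick] (p0) to[bend left=70] (p11);
\draw (p1) to[bend left=65] (p10);
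\draw (p5) to[bend left=70] (p6);
\draw[dashed] (p2) to[bend left=60] (p7);
\draw[dashed] (p3) to[bend left=70] (p4);
\draw[dashed] (p8) to[bend left=70] (p9);
\node at (5.5,-1.4) {(a)};
\begin{scope}[shift={(13.5,0)}]
\foreach \k/\txt in {0/m_1,1/m_2,2/m_3,3/m_4,4/m_5}
  {\node[port,label=above:{$\txt$}] (t\k) at (\k,2.3) {};}
\foreach \k/\txt in {0/a_3,1/a_2,2/a_1,3/b_2,4/b_1}
  {\node[port,label=below:{$\txt$}] (q\k) at (\k,0) {};}
\draw (t1) to[bend right=70] (t2);
\draw (q2) to[bend left=70] (q3);
\draw[dashed] (t0)--(q0) (t3)--(q1) (t4)--(q4);
\node[right] at (4.4,2.3) {$\inn(c)$};
\node[right] at (4.4,0) {$\out(c)$};
\node at (2,-1.4) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a)~An arch $c$ with $A=a_1a_2a_3$, $M=m_1\dots m_5$ and $B=b_1b_2$, and (b)~the two sequences obtained from it. Rungs are dashed.}
\label{fig:split}
\end{figure}

\begin{lemma}\label{lem:split}
Both $\inn(c)$ and $\out(c)$ satisfy \ref{r:closed} and~\ref{r:interval}. The rungs of $c$ appear in the same order along $\inn(c)$ as along $\out(c)$.
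\end{lemma}
\begin{proof}
Invariant~\ref{r:interval} is inherited from $S$ because of~\ref{p:block}. For~\ref{r:closed}, a chord with both ports in the same block covers the same ports as it does in $S$. A chord with ports $a\in A$ and $b\in B$ covers, in $\out(c)$, the ports of $J$ that come before $a$ or after $b$ in $S$. This set is closed, since it arises from the closed set $J$ by removing the closed set of ports from $a$ to $b$ inclusive.

Now let $\{m,z\}$ and $\{m',z'\}$ be rungs, with $m$ before $m'$ in $M$. Their ports do not alternate in $AMB$, and hence not in its cyclic shift $MBA$. There they must appear in the order $m,m',z',z$. As $\out(c)$ is the reverse of $BA$, it has $z$ before $z'$.\qed
\end{proof}

\subsection{Rows, Handles and Bases}

We apply this operation recursively, starting from $S_0$. The result is a tree of sequences, called \emph{rows}. Its root is $S_0$, and the children of a row $S$ are the non-empty sequences $\inn(c)$ and $\out(c)$, over all arches $c$ of $S$. By~\ref{p:arch}, the children partition the non-exposed ports of $S$. The first port of a row is exposed, so the recursion ends, and every port is exposed in exactly one row.

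Suppose that $I(v)\subseteq S$. If $I(v)$ contains an exposed port of $S$, then no child of $S$ contains $I(v)$. Otherwise, $I(v)$ is covered by a single arch by~\ref{r:interval}, and lies in one child by~\ref{p:block}. Thus the rows containing $I(v)$ form a path that descends from $S_0$, and only in the last of them does $I(v)$ have exposed ports. We call this row the \emph{home} of $v$, and these ports the \emph{handles} of $v$. In particular, if $v$ is a rim vertex of $c$, then each port of $c$ in $I(v)$ is a handle of $v$.

Every row $S\neq S_0$ is assigned an arch $\beta(S)$ of one of its proper ancestors, called its \emph{base}. For an arch $c$ of a row $R$, we set
\[
\beta(\out(c))=c \qquad\text{and}\qquad \beta(\inn(c))=\beta(R).
\]
The second rule is never needed for $R=S_0$: there $r$ is a rim vertex of every arch, so $\inn(c)$ is empty. The next lemma is the reason for separating $M$ from $A$ and $B$. It shows that a single arch accounts for all vertices that own a port of a row but have their home elsewhere above it.

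\begin{lemma}\label{lem:base}
Let $s$ be a port of a row $S$, and suppose that its owner $u$ satisfies $I(u)\not\subseteq S$. Then a port of $\beta(S)$ is a handle of $u$. More precisely, if $S=\out(c)=\rev{A}\,\rev{B}$, then $c^-$ is a handle of $u$ when $s\in A$, and $c^+$ is a handle of $u$ when $s\in B$.
\end{lemma}
\begin{proof}
We use induction on the depth of $S$. The hypothesis excludes $S=S_0$, so $S$ arises from an arch $c$ of its parent $R$, with $J=AMB$ as above. By~\ref{p:laminar}, every set $I(v)$ that contains $s$ contains $I(u)$.

If $I(u)\not\subseteq R$, then no rim vertex $v$ of $c$ has $s\in I(v)$. Hence $S=\inn(c)$ and $\beta(S)=\beta(R)$, and the claim follows by applying induction to $R$.

Assume now that $I(u)\subseteq R$. Since $s\in I(u)$ and $I(u)\not\subseteq S$, Property~\ref{p:block} gives $I(u)\not\subseteq J$. By~\ref{r:interval}, $I(u)$ contains a port of $c$. So $u$ is a rim vertex of $c$, which implies $S=\out(c)$ and $\beta(S)=c$. If $c^-\notin I(u)$, then $s\in B$ and $c^+$ is a handle of $u$. If $c^-\in I(u)$, then $c^-$ is a handle of $u$, and $s\in A$ because every set $I(v)$ that contains $s$ also contains $c^-$.\qed
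\end{proof}

\subsection{Ordering the Rows}

Any total order $<$ of the rows induces a total order of the ports: compare first the rows in which they are exposed, and then their positions in that row. The two ports of an arch are consecutive in this order, so the arches are totally ordered as well. We denote all three orders by~$<$.

\begin{lemma}\label{lem:order}
The rows can be ordered so that the following hold.
\begin{enumerate}[label=\textup{(L.\arabic*)}]
\item\label{l:base} If $\beta(S)<\beta(S')$, then $S<S'$.
\item\label{l:arch} For arches $c<c'$, we have $\out(c)<\out(c')$ if both are non-empty, and $\inn(c)<\inn(c')$ if both are non-empty.
\end{enumerate}
\end{lemma}
\begin{proof}
The \emph{family} of an arch $c$ is the set of rows with base $c$. Unless it is empty, it is the subtree formed by $\out(c)$ and the rows reached from it by repeatedly passing to an inner child. Order each family breadth-first, visiting the inner children of a row in the left-to-right order of their arches.

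We build a list, which initially contains only $S_0$, and scan it from left to right while it grows. On reaching a row, we go through its arches from left to right and append the family of each to the end of the list. The base of a row is an arch of a proper ancestor, so by induction on the depth every row is listed exactly once. Let $<$ be the order of the list.

Families are appended in the order of their arches. This gives \ref{l:base} and, as a special case, the first part of~\ref{l:arch}. For the second part, let $c$ and $c'$ be arches of the rows $R$ and $R'$, so that $R\le R'$. Then $\inn(c)$ belongs to the same family as $R$, and $\inn(c')$ to the same family as $R'$. If these families differ, then the former entirely precedes the latter. If they coincide, then $\inn(c)<\inn(c')$ by the breadth-first order.\qed
\end{proof}

\section{Reducing the bound}
\label{sec:main}

Fix the order of Lemma~\ref{lem:order}. Of two distinct vertices on the same layer, one has all its handles before all handles of the other. This is clear if their homes differ, and follows from \ref{p:laminar} and~\ref{r:interval} otherwise. We may therefore define a vertex order by
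\[
u\prec v \iff \ell(u)<\ell(v), \ \text{ or } \ \ell(u)=\ell(v) \text{ and the handles of $u$ precede those of $v$.}
\]
To \emph{label} an edge means to direct it, say from $u$ to $v$, and to assign to it a pair $(p,q)$, where $p$ is a handle of $u$ and $q$ is a handle of $v$. A set of labeled edges is \emph{monotone} if, for any two of its labels $(p,q)$ and $(p',q')$, the inequality $p<p'$ implies $q\le q'$.

\begin{lemma}\label{lem:monotone}
A monotone set of edges can be partitioned into three queues with respect to $\prec$. If $G$ is bipartite, then two queues suffice.
\end{lemma}
\begin{proof}
Group the directed edges $(u,v)$ by the value $\ell(v)-\ell(u)\in\{-1,0,1\}$. The value $0$ does not occur if $G$ is bipartite. Suppose that two edges $(u,v)$ and $(u',v')$ of one group, with labels $(p,q)$ and $(p',q')$, are nested. After exchanging the two edges if necessary, we have $u\prec u'$ and $v'\prec v$. Then $\ell(u)\le\ell(u')$ and $\ell(v')\le\ell(v)$, and both are equalities because the edges are in the same group. Hence $p<p'$ and $q'<q$, which contradicts monotonicity.\qed
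\end{proof}

\begin{lemma}\label{lem:seven}
The edges of $G$ can be labeled and partitioned into seven monotone sets $E_1,\dots,E_7$.
\end{lemma}
\begin{proof}
Consider an edge, and name its endpoints $u$ and $v$ so that the home $S$ of $v$ is at least as deep in the tree of rows as the home of $u$. The port of this edge owned by $v$ lies in $S$. Let $s$ be its port owned by $u$. We distinguish three cases. When checking monotonicity, we use primes for the objects that belong to a second edge of the same set.

\medskip\noindent
\textit{Case 1: $s\in S$ and $I(u)\subseteq S$.}
By the choice of $v$, the row $S$ is also the home of $u$. By~\ref{p:arch}, the chord of the edge equals, or is covered by, an arch $c$ of $S$. Each of $I(u)$ and $I(v)$ is consecutive in $S$, contains a port of this chord, and contains an exposed port. So each of $u$ and $v$ has a port of $c$ as a handle. We direct the edge so that it gets the label $(c^-,c^-)$, $(c^-,c^+)$ or $(c^+,c^+)$, and put it into $E_1$. In each such label $(p,q)$, the port $q$ is $p$ or its immediate successor. Hence $p<p'$ implies $q\le p'\le q'$.

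\medskip\noindent
\textit{Case 2: $s\in S$ and $I(u)\not\subseteq S$.}
By Lemma~\ref{lem:base}, a port $p$ of $\beta(S)$ is a handle of $u$. We direct the edge from $u$ to $v$ and label it $(p,q)$, where $q$ is any handle of $v$. We put it into $E_2$ if $p$ is the first port of $\beta(S)$, and into $E_3$ if it is the second. Within either set, $p<p'$ implies $\beta(S)<\beta(S')$. Then $S<S'$ by~\ref{l:base}, and so $q<q'$.

\medskip\noindent
\textit{Case 3: $s\notin S$.}
Here $S\neq S_0$, so $S$ is one of $\inn(c)$ and $\out(c)=\rev{A}\,\rev{B}$, for an arch $c$ of its parent $R$. The ports covered by $c$ form a closed set, so the chord of the edge is a rung of $c$. Let $m\in\inn(c)$ and $z\in\out(c)$ be its ports. Direct the edge from the owner $x$ of $m$ to the owner $y$ of $z$.

By~\ref{p:exposed}, $m$ is exposed in $\inn(c)$ and $z$ is exposed in $\out(c)$. Thus $m$ is a handle of $x$ if $I(x)\subseteq\inn(c)$, and $z$ is a handle of $y$ if $I(y)\subseteq\out(c)$. At least one of these two inclusions holds, since $I(v)\subseteq S$. If the other one fails, then Lemma~\ref{lem:base} supplies the missing handle.
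\begin{itemize}
\item If both hold, we use the label $(m,z)$ and put the edge into $E_4$.
\item If $I(y)\not\subseteq\out(c)$, we use the label $(m,q)$, where $q=c^-$ for $z\in A$ and $q=c^+$ for $z\in B$. We put the edge into $E_5$.
\item If $I(x)\not\subseteq\inn(c)$, we use the label $(p,z)$, where $p$ is a port of $\beta(\inn(c))=\beta(R)$ that is a handle of $x$. We put the edge into $E_6$ if $p$ is the first port of $\beta(R)$, and into $E_7$ if it is the second.
\end{itemize}
For $E_4$ and $E_5$, assume that $m<m'$. By~\ref{l:arch}, we have $c\le c'$. If $c<c'$, then $z<z'$ by~\ref{l:arch}, and in $E_5$ clearly $q<q'$. If $c=c'$, then $z<z'$ by Lemma~\ref{lem:split}. In $E_5$ this gives $q\le q'$, as the ports of $A$ precede those of $B$ in $\out(c)$.

For $E_6$ and $E_7$, assume that $p<p'$. Then $\beta(R)<\beta(R')$, so $R<R'$ by~\ref{l:base}. Hence $c<c'$, and $z<z'$ by~\ref{l:arch}.\qed
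\end{proof}

Lemmas~\ref{lem:monotone} and~\ref{lem:seven} give a layout with $7\cdot 3$ queues, and with $7\cdot 2$ queues if $G$ is bipartite. This proves our result, and with it the bound of $42$ stated in~\cite{BGR}.

\begin{theorem}\label{thm:main}
The queue number of a planar graph is at most $21$. If the graph is also bipartite, then its queue number is at most $14$.
\end{theorem}

\section{Conclusions}
\label{sec:conclusions}

We obtained queue layouts of planar graphs directly from a walk around a BFS-tree. Besides shortening the proof, this places the largest queue number of a planar graph between $4$ and $21$. Our count treats the seven sets of Lemma~\ref{lem:seven} separately and allows any BFS-tree. It is natural to ask whether some of the sets can share queues, and whether a suitable tree lowers the factor of three. We also leave open whether the decomposition into rows leads to better track layouts of planar graphs.

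\end{document}
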